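\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[top=3cm, bottom=3.5cm, left=3cm, right=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\tilde}{\widetilde}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{The modes of L\'evy flights in steep potential wells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an isotropic $\alpha$-stable process in $\R^d$ confined by the potential $|x|^c/c$, for any $\alpha\in(0,2)$, $c>2$ and $d\ge1$. We compute its invariant law and prove that the density increases strictly with $|x|$ up to one radius and decreases strictly beyond it. For $d=1$ this is the bimodality predicted by Chechkin, Gonchar, Klafter, Metzler and Tanatarov. We also prove that the process started at the origin stays unimodal for a positive time if and only if $4-\alpha<c\le 2+\alpha$. This corrects the phase diagram drawn from numerical solutions.
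\end{abstract}

\section{Introduction and motivations}

A Brownian particle in a potential well relaxes to the Gibbs law, whose mode is the bottom of the well. When the noise is a stable L\'evy process there is no Gibbs formula, and the bottom of the well need not be the most likely position. This effect was found by \cite{C02,C03,C04} and has become a standard example in the theory of L\'evy flights. Its description, however, rests largely on numerical solutions of a fractional Fokker--Planck equation. The equation is nonlocal, so the usual ways of counting the critical points of a solution do not apply.

Let $L$ be the L\'evy process in $\R^d$ with $\E[e^{i\xi\cdot L_t}]=e^{-t|\xi|^\alpha}$, $\alpha\in(0,2)$. Its generator is $\cL=-(-\Delta)^{\alpha/2}$ and its L\'evy density is
$$\nu(y)=A|y|^{-d-\alpha},\qquad A=\frac{\alpha2^{\alpha-1}\Gamma(\frac{d+\alpha}2)}{\pi^{d/2}\Gamma(1-\frac\alpha2)}.$$
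For $c>2$, the L\'evy flight in the potential $|x|^c/c$ is the solution of
\begin{equation}\label{sde}
dX_t=-b(X_t)\,dt+dL_t,\qquad b(x)=|x|^{c-2}x .
\end{equation}
We take $X_0=0$ unless another initial law is specified, and we write throughout
$$p:=c-2>0,\qquad \gamma:=p+\alpha .$$
The following facts are classical.

\begin{lemma}\label{basic}
Equation \eqref{sde} has a unique strong solution and a unique invariant law $\mu$. The law $\mu$ is rotation invariant and has finite moments of every order in $(0,\gamma)$, and $X_t$ converges in law to $\mu$ as $t\to\infty$.
\end{lemma}

A rotation invariant law is called \emph{unimodal} if, apart from a possible atom at $0$, it has a density that is a nonincreasing function of $|x|$. For $d=1$ this is the usual notion. The class of unimodal laws is closed under mixtures and weak limits. In the harmonic case $c=2$, the laws of all $X_t$ and the invariant law are stable, hence unimodal.

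For $c>2$ and $d=1$, \cite{C03,C04} proposed the following picture.
\begin{enumerate}
\item[(A)] The invariant density has exactly two modes.
\item[(B)] The law of $X_t$ is unimodal up to a positive critical time. It then becomes bimodal, directly if $c\le4$ and through a trimodal transient if $c>4$.
\end{enumerate}
Statement (A) can be read off an explicit formula when $\alpha=1$ and $c=4$ (see \cite{C02}), and \cite{DS} found the invariant density for $\alpha=1$ and every even integer $c$. For general $\alpha$ and $c$, \cite{C04} give an argument that the invariant law is not unimodal. It does not bound the number of modes. Such a bound does not come from the fact that there is a single well, since \cite{CD} exhibit single wells with more than two modes. The tails of the invariant law are studied in \cite{SG}, and planar stationary states are simulated in \cite{SD}. To our knowledge, (A) has remained unproved for $\alpha\ne1$, and the evidence for (B) is numerical or approximate.

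We prove (A) for all $\alpha$ and $c$, together with its analogue in every dimension, and we give the invariant law explicitly. We then determine exactly when the initial unimodal phase in (B) exists. It exists if and only if $4-\alpha<c\le2+\alpha$. In particular it is absent whenever $\alpha\le1$, and it is absent for the quartic potential whatever the value of $\alpha$.

Section \ref{main} states and discusses the results. They are proved in Section \ref{proofs}, and the auxiliary lemmas are proved in Appendix \ref{app}.

\section{Shape of the marginal laws}\label{main}

We identify a radial function on $\R^d$ with its profile, a function of $r=|x|$. A prime denotes the derivative of the profile.

\subsection{The invariant law}

For $y>0$ define
$$k_+(y):=\frac{1-e^{-(2-\alpha)y}}{(1-e^{-2y})(e^{\gamma y}-1)},\qquad
k_-(y):=\frac{e^{-dy}(1-e^{-\alpha y})}{(1-e^{-2y})(1-e^{-\gamma y})},$$
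and set
\begin{align}
\Lambda(u)&:=\int_0^\infty\Big[(e^{uy}-1-uy)k_+(y)+(e^{-uy}-1+uy)k_-(y)\Big]\frac{\mathrm dy}y,\qquad -d<\Re u<\gamma,\nonumber\\
g(u)&:=2^{\alpha-1}\,\frac{\Gamma(-\frac u2)\,\Gamma(\frac{d+\alpha+u}2)}{\Gamma(1-\frac{\alpha+u}2)\,\Gamma(\frac{d+u}2)}.\label{defg}
\end{align}

\begin{theorem}\label{law}
Let $d\ge1$, $\alpha\in(0,2)$ and $c>2$. Then
$$\int_{\R^d}|x|^u\mu(dx)=e^{\mathrm a u+\Lambda(u)},\qquad -d<\Re u<\gamma,$$
where $\gamma\,\mathrm a=\log g(-\frac12)+\Lambda(-\frac12)-\Lambda(\gamma-\frac12)$. In particular $\log|x|$ is infinitely divisible under $\mu$.
\end{theorem}

Since $\mu$ is rotation invariant, Theorem \ref{law} determines it. The next result describes its shape.

\begin{theorem}\label{shape}
Let $d\ge1$, $\alpha\in(0,2)$ and $c>2$. The law $\mu$ has a continuous positive radial density $f$, real analytic outside the origin. There is $r_*\in(0,\infty)$ such that $f$ is strictly increasing on $[0,r_*]$ and strictly decreasing on $[r_*,\infty)$.
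\end{theorem}

The local maxima of the density are therefore exactly the points of the sphere $|x|=r_*$. For $d=1$ there are two of them, which is statement (A).

\subsection{The law in small time}

The flow of $\dot x=-b(x)$ is
\begin{equation}\label{flow}
\Phi_t(x)=x\,(1+pt|x|^p)^{-1/p}.
\end{equation}
In time $t$ it sends all of $\R^d$ into the ball of radius $R_t:=(pt)^{-1/p}$. We first describe the law of $X_t$ at this scale, which diverges as $t\to0$.

\begin{theorem}\label{profile}
Let $d\ge1$, $\alpha\in(0,2)$ and $c>2$. As $t\to0$, the measures $R_t^\gamma\,\PP(X_t/R_t\in dx)$ converge vaguely on $\R^d\setminus\{0\}$ to the measure with density
$$m(x)=\frac A\alpha\,|x|^{-d-\gamma}\Big(1-(1-|x|^p)_+^{\alpha/p}\Big).$$
\end{theorem}

Define the critical time
$$T_*:=\inf\{t>0:\ \text{the law of $X_t$ is not unimodal}\}.$$
By Lemma \ref{basic} and Theorem \ref{shape}, the law of $X_t$ is not unimodal for any large $t$. Hence $T_*<\infty$.

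\begin{theorem}\label{critical}
Let $d\ge1$, $\alpha\in(0,2)$ and $c>2$. Then $T_*>0$ if and only if $4-\alpha<c\le2+\alpha$. More precisely:
\begin{enumerate}
\item[(i)] If $c\le4-\alpha$, there is no nonempty open interval of times on which the law of $X_t$ is unimodal.
\item[(ii)] If $c>2+\alpha$, there is $t_0>0$ such that the law of $X_t$ is not unimodal for any $t\in(0,t_0]$.
\item[(iii)] If $4-\alpha<c\le2+\alpha$, there is $t_0>0$ such that the law of $X_t$ is unimodal for every $t\in[0,t_0]$.
\end{enumerate}
\end{theorem}

\subsection{Discussion}

\noindent\textbf{The two thresholds.} The conditions in (i) and (ii) do not depend on $d$, and they have different causes. The first comes from the origin, where $\dv b=(d+p)|x|^{p}$ has a minimum. Heuristically, the noise turns it into a term of order $|x|^{\gamma}$ in the density, which beats the quadratic term when $\gamma<2$. The second comes from infinity. Particles that make one very large jump are brought back close to the sphere of radius $R_t$. When $p>\alpha$ they accumulate there, and $m$ has a strict local maximum at $r=1$.\medskip

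\noindent\textbf{Comparison with the numerical picture.} For $d=1$ and $c>2+\alpha$, Theorem \ref{profile} gives two outer peaks besides the central one at all small times. Thus three peaks occur also for $2+\alpha<c\le4$, contrary to (B). The outer peaks lie at distance $R_t\to\infty$ and carry a mass of order $R_t^{-\gamma}$, so they are easily missed on a fixed grid. A change of curvature of the density at the origin may still occur at a positive time, but it is then not the first loss of unimodality. We do not determine the number of modes at intermediate times. In case (i) we do not exclude a nowhere dense set of unimodal times.\medskip

\noindent\textbf{Strategy of the proofs.} Both $\cL$ and $b\cdot\nabla$ send powers of $|x|$ to powers of $|x|$. This gives a difference equation for the moments. We identify its solution by a periodicity argument, as is done for exponential functionals in \cite{KP}. The main observation for Theorem \ref{shape} is that
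$$f'(r)=C\,r^{\alpha-1}q'(\log r),$$
where $q$ is a self-decomposable density on the line. The theorem of \cite{Y} then applies to $q$. Theorem \ref{profile} is an instance of the principle of a single large jump, used for equations with small stable noise by \cite{IP}. Part (i) of Theorem \ref{critical} follows from the sign of the moments after analytic continuation. For part (iii), monotonicity of the density is not preserved by the flow \eqref{flow}. We propagate instead the monotonicity of its ratio to a suitable weight. The two inequalities on $c$ are what allows us to build this weight, near the origin and near infinity respectively.

\subsection{Examples}

\begin{enumerate}
\item \textbf{The quartic Cauchy oscillator.} Let $d=\alpha=1$ and $c=4$. The invariant density is $1/(\pi(1-x^2+x^4))$ (see \cite{C02}), so $r_*=1/\sqrt2$. Here $R_t=(2t)^{-1/2}$ and
$$m(x)=\frac1{\pi x^2(1+\sqrt{1-x^2})}\quad\text{for }|x|\le1,\qquad m(x)=\frac1{\pi x^4}\quad\text{for }|x|\ge1 .$$
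This function falls to $27/(32\pi)$ at $|x|=\sqrt8/3$ and rises again to $1/\pi$ at $|x|=1$.
\item \textbf{Polynomial potentials.} If $c$ is an even integer, then $c\ge4>2+\alpha$. Hence $T_*=0$ for every $\alpha$.
\item \textbf{The cubic potential.} If $c=3$, then $T_*>0$ exactly when $\alpha>1$. For $\alpha<1$ both (i) and (ii) apply.
\end{enumerate}

\section{Proofs}\label{proofs}

\subsection{Preliminaries}

We write $\langle x\rangle=(1+|x|^2)^{1/2}$, and $B_r$ for the centered ball of radius $r$. The letter $C$ denotes positive constants that depend only on $d,\alpha,c$ and on the exponents under consideration. Constants that may also depend on a parameter $\eps$ are written $C_\eps$.

Let $-\alpha<s\le d+\alpha$. Then
\begin{equation}\label{weighted}
|\nabla^jv|\le\langle x\rangle^{-s}\ \text{ for }j=0,1,2\qquad\Longrightarrow\qquad|\cL v|\le C\langle x\rangle^{-s}.
\end{equation}
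Indeed, Taylor's formula controls the jumps smaller than $1$. For the others one uses the bound $\int_{|y|>1}\langle x+y\rangle^{-s}\nu(y)\,dy\le C\langle x\rangle^{-s}$, obtained by treating separately the region $|x+y|<|x|/2$.

Next, let $X$ solve \eqref{sde} with $b$ replaced by any locally Lipschitz field satisfying $x\cdot b(x)\ge0$, and let $|X_0|\le\eps$, where $\eps\ge0$. Then
\begin{equation}\label{tail}
\PP(|X_t|>r)\le C(t+\eps^\alpha)r^{-\alpha},\qquad t\ge0,\ r>0.
\end{equation}
To see this, apply It\^o's formula to $v(x)=\phi(|x|/r)$, where $\phi$ is smooth and nondecreasing, $\phi=0$ on $[0,\frac12]$ and $\phi=1$ on $[1,\infty)$. We have $b\cdot\nabla v\ge0$, $|\cL v|\le Cr^{-\alpha}$ and $v(X_0)\le(2\eps/r)^\alpha$.

The next lemma is the difference equation for the moments.

\begin{lemma}\label{mellin}
Let $X$ solve \eqref{sde}, with $X_0=0$ or with $X_0$ of law $\mu$. For $\chi\in C_c^\infty(0,\infty)$, the integral
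$$M_\chi(u):=\int_0^\infty\chi(t)\,\E[|X_t|^u]\,dt$$
converges absolutely and is holomorphic for $-(\alpha\wedge d)<\Re u<\gamma$. Moreover,
\begin{equation}\label{rec}
g(u)M_\chi(u)=M_\chi(u+\gamma)-\frac{M_{\chi'}(u+\alpha)}{u+\alpha},\qquad -(\alpha\wedge d)<\Re u<0 .
\end{equation}
\end{lemma}

\subsection{Proof of Theorem \ref{law}}

Set $M(u):=\int|x|^u\mu(dx)$. By Lemma \ref{mellin} for the stationary process, $M$ is holomorphic on $-(\alpha\wedge d)<\Re u<\gamma$ and
\begin{equation}\label{recstat}
M(u+\gamma)=g(u)M(u),\qquad-(\alpha\wedge d)<\Re u<0 .
\end{equation}

As $y\to\infty$ we have $k_+(y)=O(e^{-\gamma y})$ and $k_-(y)=O(e^{-dy})$. As $y\to0$,
$$k_+(y)=\frac{2-\alpha}{2\gamma y}+O(1),\qquad k_-(y)=\frac{\alpha}{2\gamma y}+O(1).$$
So $\Lambda$ is holomorphic on $-d<\Re u<\gamma$. Since $\int_0^\infty(1-\cos vy)y^{-2}\,\mathrm dy=\pi|v|/2$, we also get, as $|v|\to\infty$ and locally uniformly in $s\in(-d,\gamma)$,
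\begin{equation}\label{growth}
\Lambda'(s+iv)=O(\log|v|),\qquad \Re\Lambda(s+iv)=-\frac{\pi|v|}{2\gamma}+O(\log|v|).
\end{equation}

We check that $e^{\mathrm au+\Lambda(u)}$ satisfies \eqref{recstat}. For $\Re z>0$,
$$\frac{\mathrm d^2}{\mathrm dz^2}\log\Gamma(z/2)=\sum_{n\ge0}\frac1{(z+2n)^2}=\int_0^\infty\frac{ye^{-zy}}{1-e^{-2y}}\,\mathrm dy .$$
Hence, for $-d<\Re u<0$,
$$(\log g)''(u)=\int_0^\infty y\,\frac{e^{uy}(1-e^{-(2-\alpha)y})-e^{-(u+d)y}(1-e^{-\alpha y})}{1-e^{-2y}}\,\mathrm dy=\Lambda''(u+\gamma)-\Lambda''(u).$$
Thus $\Lambda(u+\gamma)-\Lambda(u)-\log g(u)$ is affine. On a vertical line it is $O(\log|\Im u|)$, by \eqref{growth} and because $(\log g)'(u)=O(1/|\Im u|)$ by Stirling's formula. It is therefore constant. Its value at $u=-\frac12$ is $-\gamma\,\mathrm a$, which proves the claim.

It follows that $P(u):=M(u)e^{-\mathrm au-\Lambda(u)}$ extends to an entire function of period $\gamma$. Since $|M(u)|\le M(\Re u)$, \eqref{growth} gives $|P(u)|\le Ce^{\pi|\Im u|/\gamma}$. Expand $P$ as a Laurent series in $e^{2\pi iu/\gamma}$. The bound forces all nonconstant terms to vanish, so $P\equiv P(0)=1$.

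Taking $u$ imaginary identifies the law of $\log|x|$ under $\mu$. It is infinitely divisible, with L\'evy density $k_\pm(|y|)/|y|$ on $\pm y>0$. The formula on the whole strip $-d<\Re u<\gamma$ follows from Theorem 25.17 in \cite{Sato}.\qed

\subsection{Proof of Theorem \ref{shape}}

We use the following result of \cite{Y}; see also Theorem 53.1 in \cite{Sato}. An infinitely divisible law on $\R$ whose L\'evy density is $j_\pm(|y|)/|y|$ on $\pm y>0$, with $j_+$ and $j_-$ nonincreasing, is unimodal about some point.

Let $\omega$ be the surface measure of the unit sphere ($\omega=2$ if $d=1$), and set $N(z):=M(z-d)/\omega$ for $0<\Re z<d+\gamma$. By \eqref{growth}, $N$ decays exponentially on vertical lines. Hence $\mu$ has a radial density $f$, smooth for $r>0$, with
\begin{equation}\label{inv}
N(z)=\int_0^\infty r^{z-1}f(r)\,dr,\qquad rf'(r)=-\frac1{2\pi i}\int_{\Re z=d}zN(z)\,r^{-z}\,dz .
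\end{equation}
Define
\begin{align*}
j_+(y)&:=e^{-(d+\alpha)y}k_+(y)=\frac{e^{(2-\alpha)y}-1}{e^{2y}-1}\cdot\frac{e^{-dy}}{e^{\gamma y}-1},\\
j_-(y)&:=e^{(d+\alpha)y}k_-(y)-(e^{\alpha y}-1)=\frac{e^{\alpha y}-1}{e^{2y}-1}+\frac{e^{\alpha y}-1}{e^{\gamma y}-1}\cdot\frac1{1-e^{-2y}} .
\end{align*}
The ratio $(e^{sy}-1)/(e^{s'y}-1)$ decreases in $y$ when $0<s<s'$. Since $\alpha<2$ and $\alpha<\gamma$, both $j_+$ and $j_-$ are positive and decreasing. They decay exponentially at infinity, and they are of exact order $1/y$ at $0$.

Let $W$ be infinitely divisible with no Gaussian part and with L\'evy density $j_\pm(|y|)/|y|$ on $\pm y>0$. Its characteristic function decays exponentially, so it has a real analytic density $q$. By Yamazato's theorem and analyticity, there is $y_*$ such that $q'\ge0$ on $(-\infty,y_*)$ and $q'\le0$ on $(y_*,\infty)$, and the zeros of $q'$ are isolated.

We have $z^{-2}-(z+\alpha)^{-2}=\int_0^\infty ye^{-(z+\alpha)y}(e^{\alpha y}-1)\,\mathrm dy$. Hence, for $0<z<d+\gamma$, Theorem \ref{law} gives
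$$\frac{\mathrm d^2}{\mathrm dz^2}\log\frac{zN(z)}{z+\alpha}=\int_0^\infty y\Big[e^{(z+\alpha)y}j_+(y)+e^{-(z+\alpha)y}j_-(y)\Big]\mathrm dy=\frac{\mathrm d^2}{\mathrm dz^2}\log\E\big[e^{(z+\alpha)W}\big].$$
After adding a suitable constant to $W$, we obtain
\begin{equation}\label{factor}
zN(z)=C\,(z+\alpha)\,\E\big[e^{(z+\alpha)W}\big],\qquad0<\Re z<d+\gamma .
\end{equation}
Insert \eqref{factor} in \eqref{inv} and apply Fourier inversion to $e^{(d+\alpha)y}q(y)$. This yields
$$rf'(r)=C\,r^\alpha q'(\log r).$$
The analyticity and the monotonicity of $f$ follow, with $r_*=e^{y_*}$. In particular $f(0+)$ exists, and
$$f(0+)=\lim_{z\downarrow0}zN(z)=C\alpha\,\E[e^{\alpha W}]>0 .\eqno\qed$$

\subsection{Proof of Theorem \ref{profile}}

Put $T=1/p$ and $Z_s:=X_{pts}/R_t$ for $0\le s\le T$. By scaling, $Z$ has generator $-b\cdot\nabla+R_t^{-\gamma}\cL$. By \eqref{tail}, $\PP(|Z_s|>r)\le CR_t^{-\gamma}r^{-\alpha}$, so $Z_s\to0$ in probability as $t\to0$.

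Let $\phi\in C_c^\infty(\R^d\setminus\{0\})$ and $v(s,x):=\phi(\Phi_{T-s}(x))$. Then $\partial_sv=b\cdot\nabla v$. From \eqref{flow} we have, uniformly in $s\ge0$,
$$|\Phi_s(x)|\le|x|,\qquad|\nabla\Phi_s(x)|\le C,\qquad|\nabla^2\Phi_s(x)|\le C/|x| .$$
So $v(s,\cdot)$ vanishes on a fixed ball around $0$ and is bounded in $C^2$, uniformly in $s$. Hence $\cL v(s,\cdot)$ is continuous and uniformly bounded. It\^o's formula and dominated convergence give
$$R_t^\gamma\,\E[\phi(Z_T)]=\int_0^T\E[\cL v(s,Z_s)]\,ds\ \underset{t\to0}{\longrightarrow}\ \int_0^T\cL v(s,0)\,ds=\int_0^T\!\!\int\phi(\Phi_s(y))\,\nu(y)\,dy\,ds .$$
Now $|\Phi_s(y)|>r$ if and only if $|y|^{-p}<r^{-p}-ps$. The limit measure thus gives to $\{|x|>r\}$ the mass
$$\frac{\omega A}\alpha\int_0^{1/p}(r^{-p}-ps)_+^{\alpha/p}\,ds=\frac{\omega A}{\alpha p}\int_{(r^{-p}-1)_+}^{r^{-p}}s^{\alpha/p}\,ds .$$
The derivative of this expression in $r$ is $-\omega r^{d-1}m(r)$.\qed

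\subsection{Proof of Theorem \ref{critical}, parts (i) and (ii)}

\paragraph{Part (ii).} Suppose that $X_{t_n}$ is unimodal along a sequence $t_n\to0$. Compare the average densities of disjoint spherical shells and pass to the limit with Theorem \ref{profile}. We find that $m$ is nonincreasing in $r$. But $p>\alpha$, so $m'(r)\to+\infty$ as $r\uparrow1$. This is a contradiction.

\paragraph{Part (i).} Here $\gamma\le2$. We first claim that, for every $\chi\in C_c^\infty(0,\infty)$, the function $M_\chi$ extends holomorphically to $-d-\gamma<\Re u<\gamma$, except for an at most simple pole at $-d$.

We use \eqref{rec} to move the left edge of the strip by steps of length $\alpha$, for all $\chi$ at once. At each step, on $-d-\gamma<\Re u<0$, the three terms behave as follows.
\begin{itemize}
\item By \eqref{defg}, $1/g$ is holomorphic except for a simple pole at $-d$, and it vanishes at $-d-\alpha$.
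\item $M_\chi(u+\gamma)$ is holomorphic, because $\Re(u+\gamma)>-d$.
\item $M_{\chi'}(u+\alpha)/(u+\alpha)$ has no pole at $-\alpha$, because $M_{\chi'}(0)=\int\chi'=0$. Its only possible pole is a simple one at $-d-\alpha$, and the zero of $1/g$ cancels it.
\end{itemize}
This proves the claim, and \eqref{rec} holds for the extended functions.

Suppose now that $X_t$ is unimodal for all $t$ in a nonempty open interval. Take $\chi\ge0$ supported in this interval with $\int\chi=1$. The law $\int\chi(t)\PP(X_t\in\cdot)\,dt$ is unimodal, and by Lemma \ref{mellin} it has no atom at $0$. It is therefore a mixture of uniform laws on balls $B_R$, with some mixing probability $\varrho$ on $(0,\infty)$. Thus
\begin{equation}\label{khin}
(u+d)M_\chi(u)=d\int_0^\infty R^u\varrho(dR),\qquad-(\alpha\wedge d)<u<\gamma .
\end{equation}
By Landau's theorem, the abscissa of convergence of the Laplace transform of a positive measure is a singular point of the transform (see \cite{Widder}, Chapter II). The left side of \eqref{khin} has no singularity in $(-d-\gamma,\gamma)$. So the integral converges, and \eqref{khin} holds, on this whole interval. We conclude that
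$$M_\chi(u)<0\quad\text{for }-d-\gamma<u<-d,\qquad\text{and}\qquad M_\chi(u)\to+\infty\quad\text{as }u\downarrow-d .$$

Let $u\downarrow-d-\gamma$ in \eqref{rec}. Then $u+\alpha$ tends to $-d-p$, a regular point of $M_{\chi'}$, so the right side tends to $+\infty$. For $-d-2<u<-d-\alpha$, both $\Gamma(\frac{d+\alpha+u}2)$ and $\Gamma(\frac{d+u}2)$ are negative, so $g(u)>0$. The left side is therefore negative, which is a contradiction.\qed

\subsection{Proof of Theorem \ref{critical}, part (iii)}

In this subsection $2-\alpha<p\le\alpha$. We first regularize the drift. For small $\eps>0$, let $b_\eps(x):=\beta(|x|)x$, where $\beta$ is smooth, positive and nondecreasing and has the following properties.
\begin{itemize}
\item $\beta(r)=r^p$ on $[\eps,1/\eps]$.
\item $\beta(r)=\eps^p\beta_0(r/\eps)$ on $[0,\eps]$, for a fixed function $\beta_0$ that is constant near $0$.
\item $\sigma(r):=r\beta'(r)/\beta(r)$ is nonincreasing on $[1,\infty)$ and vanishes for large $r$.
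\end{itemize}
Let $\cA v:=\cL v+\dv(b_\eps v)$ be the associated Fokker--Planck operator. We need three auxiliary lemmas. The first provides the weight.

\begin{lemma}\label{weight}
For all small $\eps$ there is a smooth positive radial function $w$ on $\R^d$ such that:
\begin{enumerate}
\item[(a)] $1\le w\le2$ on $[0,\frac12]$, and $w(r)=Cr^{-d-p}\exp(-r^{-p}/p)$ for $r\ge1$;
\item[(b)] $0\le-rw'/w\le d+\alpha-(1\vee r)^{-\alpha}$;
\item[(c)] the function $V:=\cA w/w$ satisfies $V'(r)\le Cr(1\vee r)^{-2-\alpha}$ and $|rV'(r)|\le C_\eps$.
\end{enumerate}
\end{lemma}

For $|x|=r$, denote by $\bar\nu(r,\rho)$ the mean of $\nu(x-y)$ over the sphere $|y|=\rho$.

\begin{lemma}\label{kernel}
If a smooth positive function $w$ satisfies (b), then
$$\frac{w(r)}r\,\partial_r\frac{\bar\nu(r,\rho)}{w(r)}\ \begin{cases}\le-A\,r^{-d-\alpha-2}(1\vee r)^{-\alpha}&\text{if }\rho<r,\\[2pt] \ge A\,\rho^{-d-\alpha-2}&\text{if }0<r<\rho .\end{cases}$$
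\end{lemma}

Fix a smooth, radial, nonincreasing $h_0\ge0$, supported in $B_\eps$, with $\int h_0w=1$. Let $X^\eps$ solve \eqref{sde} with $b_\eps$ in place of $b$ and with initial density $h_0w$.

\begin{lemma}\label{regular}
For $t\in[0,1]$, $X_t^\eps$ has a smooth radial density $f^\eps(t,\cdot)$. All its space derivatives are jointly continuous and satisfy $|\nabla^jf^\eps|\le C_{\eps,j}\langle x\rangle^{-d-p}$. The equation $\partial_tf^\eps=\cA f^\eps$ holds pointwise and can be differentiated in space.
\end{lemma}

We shall find $t_0\in(0,1]$, independent of $\eps$, such that $h:=f^\eps/w$ is nonincreasing in $r$ for $t\le t_0$ and $\eps$ small. Then $f^\eps=hw$ is nonincreasing as well. As $\eps\to0$, we have $X^\eps_0\to0$ and $b_\eps\to b$ locally uniformly. Since $b$ is locally Lipschitz and the noise is additive, $X_t^\eps\to X_t$ almost surely. So $X_t$ is unimodal for $t\le t_0$, as required.

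\paragraph{Step 1: a contact point.} We have
\begin{equation}\label{barrier}
\big|\partial_r\big(\cA(r^2w)/w\big)\big|\le C_\eps r .
\end{equation}
On bounded sets this holds because the function is smooth and radial. For large $r$, the drift part is explicit since $\beta$ is constant. For the part containing $\cL$, apply \eqref{weighted} to $r^2w$ with $s=d+p-2>-\alpha$ and to its gradient with $s=d+p-1$, and use $|w'/w|\le C/r$.

Let $K=K_\eps$ be larger than the sum of the constants $C_\eps$ in \eqref{barrier} and in (c). Let $\lambda=\lambda(t):=\lambda_0e^{Kt}$ with $0<\lambda_0\le e^{-K}/4$, and put
$$\tilde h(t,r):=h(t,r)-\lambda(t)r^2,\qquad Q(t,r):=\frac{\partial_r\tilde h(t,r)}r .$$
At $r=0$, expressions of the form $r^{-1}\partial_r$ are understood as limits. It suffices to prove that $Q<0$ on $[0,t_0]\times[0,\infty)$, and then to let $\lambda_0\to0$.

The function $Q$ is continuous, and it is negative at $t=0$. By Lemma \ref{regular} and (a), $\partial_rh$ is bounded. So $Q$ is also negative for large $r$, uniformly in $t$. Suppose that $Q$ vanishes somewhere in $[0,t_0]\times[0,\infty)$. Let $t>0$ be the first time at which this happens, and let $r$ be a corresponding radius. Then
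\begin{equation}\label{contact}
\tilde h(t,\cdot)\text{ is nonincreasing}\qquad\text{and}\qquad\partial_tQ(t,r)\ge0 .
\end{equation}
From now on $t$ and $r$ are fixed, and we omit $t$ from the notation. Set
$$F(y):=\big(\tilde h(|y|)-\tilde h(r)\big)\,w(|y|).$$
This function is smooth, nonnegative on $B_r$ and nonpositive outside $B_r$. If $r>0$, then $\tilde h'(r)=\tilde h''(r)=0$, so $F$ vanishes to order three on the sphere $|y|=r$. If $r=0$, then $\tilde h''(0)=0$, so $F$ vanishes to order four at $0$. In both cases $r^{-1}\partial_r(\dv(b_\eps F)/w)$ vanishes at $r$.

We have $f^\eps=F+\tilde h(r)w+\lambda|y|^2w$. The equation for $f^\eps$ and \eqref{barrier} thus give
\begin{equation}\label{dQ}
\partial_tQ(t,r)\le-I+\tilde h(r)\frac{V'(r)}r+C_\eps\lambda-2K\lambda,\qquad I:=-\frac1r\Big(\frac{\cL F}w\Big)'(r),
\end{equation}
where $C_\eps$ is the constant of \eqref{barrier}.

\paragraph{Step 2: a lower bound for $I$.} Let $r>0$ and $|x|=r$. Since $F$ vanishes to order $3>1+\alpha$ at $x$, and $|F|\le C_\eps\langle y\rangle^{2-d-p}$ with $2-d-p<\alpha$, an integration by parts gives
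$$\cL F(x)=\int F(y)\nu(x-y)\,dy,\qquad\nabla\cL F(x)=\int F(y)\nabla\nu(x-y)\,dy,$$
with absolutely convergent integrals. Passing to polar coordinates and using Lemma \ref{kernel} and the signs of $F$, we get
\begin{equation}\label{margin}
w(r)\,I\ge A\,r^{-d-\alpha-2}(1\vee r)^{-\alpha}\int_{B_r}F(y)\,dy+A\int_{|y|>r}|F(y)|\,|y|^{-d-\alpha-2}\,dy .
\end{equation}
If $r=0$, the same bound holds without the first term. Indeed $\cL F(0)\le0$ and $(1/w)''(0)\ge0$, while
$$(\cL F)''(0)=\frac1d\int F\Delta\nu,\qquad\Delta\nu(y)=A(d+\alpha)(2+\alpha)|y|^{-d-\alpha-2}.$$
In particular $I\ge0$ in all cases.

If $\tilde h(r)\le0$, then $|\tilde h(r)|\le\lambda r^2$ because $h\ge0$. By (c), $|\tilde h(r)V'(r)/r|\le C_\eps\lambda$. Then \eqref{dQ} contradicts \eqref{contact}. So we may assume that $\tilde h(r)>0$. By (c) and \eqref{dQ}, we reach the same contradiction once we show that
\begin{equation}\label{goal}
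w(r)\,I\ge C_V\,\tilde h(r)w(r)\,(1\vee r)^{-2-\alpha},
\end{equation}
where $C_V$ is the constant $C$ in (c). This constant does not depend on $\eps$.

\paragraph{Step 3: proof of \eqref{goal}.} Assume that $\eps^\alpha\le t_0$ and put $\tau:=t+\eps^\alpha\le2t_0$. By \eqref{tail}, we can take $\ell=C\tau^{1/\alpha}$ such that $\PP(|X_t^\eps|>\ell/2)\le1/20$. We choose $t_0$ so small that $\ell\le1/4$. Then $1\le w\le2$ on $B_{2\ell}$. On $B_\ell\setminus B_{\ell/2}$, whose volume is at least $|B_\ell|/2$, we have $\tilde h(\ell)\le h\le f^\eps$. Hence
\begin{equation}\label{hl}
\tilde h(\ell)\le\frac1{10|B_\ell|}.
\end{equation}

\emph{First case: $r<\ell$ and $\tilde h(r)\ge2\tilde h(\ell)$.} Then $|F|\ge\tilde h(r)/2$ on $B_{2\ell}\setminus B_\ell$. The second term in \eqref{margin} is at least $C^{-1}\ell^{-\alpha-2}\tilde h(r)$. This gives \eqref{goal} if $t_0$ is small.

\emph{Second case: $r\ge\ell$, or $\tilde h(r)<2\tilde h(\ell)$.} By \eqref{hl}, $\tilde h(r)\le1/(5|B_\ell|)$. The signs of $F$ give
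$$\int_{B_r}F\ge\int_{B_\ell}F=\PP(|X_t^\eps|<\ell)-\lambda\int_{B_\ell}|y|^2w-\tilde h(r)\int_{B_\ell}w\ge\frac{19}{20}-\frac14-\frac25>\frac14 .$$
In particular $r>0$, and \eqref{margin} yields
\begin{equation}\label{inner}
w(r)\,I\ge\frac A4\,r^{-d-\alpha-2}(1\vee r)^{-\alpha}\ge\frac A4\,r^{-d-\alpha}(1\vee r)^{-2-\alpha}.
\end{equation}
On the other hand,
\begin{equation}\label{upper}
\tilde h(r)w(r)\le C\tau r^{-d-\alpha}.
\end{equation}
Indeed, $\tilde h$ and $w$ are positive and nonincreasing on $[0,r]$. So $\tilde h(r)w(r)\le f^\eps$ on $B_r\setminus B_{r/2}$, and \eqref{upper} follows from \eqref{tail}. Together, \eqref{inner} and \eqref{upper} give \eqref{goal} if $t_0$ is small.

None of the conditions imposed on $t_0$ involves $\eps$ or $\lambda_0$. This proves (iii). Since (i), (ii) and (iii) cover all $c>2$, Theorem \ref{critical} follows.\qed

\appendix
\section{Technical lemmas and additional proofs}\label{app}

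\subsection{Proof of Lemma \ref{basic}}

The field $b$ is locally Lipschitz and satisfies
$$(b(x)-b(y))\cdot(x-y)\ge2^{-p}|x-y|^{p+2}.$$
The process $U=X-L$ solves $\dot U=-b(U+L)$, and $U\cdot\dot U\le|b(L)||U|$. So there is a unique global solution. Two solutions driven by the same noise satisfy
\begin{equation}\label{contract}
|X_t-\tilde X_t|\le|X_0-\tilde X_0|\wedge2(pt)^{-1/p}.
\end{equation}
For $0<s<\alpha$, \eqref{weighted} gives $(\cL-b\cdot\nabla)\langle x\rangle^s\le C-C^{-1}|x|^{s+p}$. By It\^o's formula, localization and Fatou's lemma, for every stopping time $S\le t$,
\begin{equation}\label{lyap}
\E[\langle X_S\rangle^s]+C^{-1}\,\E\int_0^S|X_v|^{s+p}\,dv\le\E[\langle X_0\rangle^s]+Ct .
\end{equation}
The Krylov--Bogoliubov argument now gives an invariant law with finite moments of every order in $(0,\gamma)$. Uniqueness and convergence follow from \eqref{contract}. Rotation invariance follows from uniqueness.\qed

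\subsection{Proof of Lemma \ref{mellin}}

Let $u\in(-(\alpha\wedge d),0)$ and $s=u+\alpha\in(0,\alpha)$. The classical formula for the fractional Laplacian of a power (see \cite{DKK}) reads
$$\cL|x|^s=s\,g(u)\,|x|^u .$$
Here $g(u)>0$, and the identity holds in the sense of distributions because $u>-d$.

Let $\eta_n=n^d\eta(n\,\cdot)$ be a radial, compactly supported mollifier, and let $v_n=|\cdot|^s*\eta_n$. Then $\cL v_n=s\,g(u)\,|\cdot|^u*\eta_n$. By scaling,
$$0\le\cL v_n\le C|x|^u,\qquad|b\cdot\nabla v_n|\le C|x|^{s+p},\qquad0\le v_n\le C\langle x\rangle^s .$$
Apply It\^o's formula to $v_n(X)$. The localization can be removed by \eqref{lyap}, used with an exponent in $(s,\alpha)$. We obtain
$$\E[v_n(X_t)]-\E[v_n(X_0)]=\int_0^t\E[(\cL v_n-b\cdot\nabla v_n)(X_v)]\,dv .$$
By Fatou's lemma and \eqref{lyap}, $\int_0^t\E[|X_v|^u]\,dv<\infty$. Together with \eqref{lyap}, this gives the convergence and the holomorphy of $M_\chi$. Dominated convergence then yields
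$$\E[|X_t|^s]-\E[|X_0|^s]=s\int_0^t\Big(g(u)\,\E[|X_v|^u]-\E[|X_v|^{u+\gamma}]\Big)dv .$$
Multiply by $-\chi'(t)$ and integrate. This proves \eqref{rec} for real $u$, and analytic continuation extends it to the strip.\qed

\subsection{Proof of Lemma \ref{kernel}}

The spherical mean of a power of the distance is given by the classical expansion
$$\bar\nu(r,\rho)=A\,(r\vee\rho)^{-d-\alpha}H\Big(\frac{(r\wedge\rho)^2}{(r\vee\rho)^2}\Big),\qquad H(z)={}_2F_1\Big(\frac{d+\alpha}2,1+\frac\alpha2;\frac d2;z\Big).$$
The series $H$ has positive coefficients, with $H(0)=1$ and $H'(0)\ge1$.

If $\rho<r$, it follows that $\bar\nu\ge Ar^{-d-\alpha}$ and $-r\partial_r\bar\nu\ge(d+\alpha)\bar\nu$. By the upper bound in (b),
$$-\frac wr\,\partial_r\frac{\bar\nu}w\ge\frac{\bar\nu}{r^2}\Big(d+\alpha+\frac{rw'}w\Big)\ge A\,r^{-d-\alpha-2}(1\vee r)^{-\alpha}.$$
If $r<\rho$, then $\partial_r\bar\nu\ge2Ar\rho^{-d-\alpha-2}$, and we conclude because $w'\le0$.\qed

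\subsection{Proof of Lemma \ref{weight}}

Put $\theta:=\gamma-2$. Since $2-\alpha<p<2$, we have $0<\theta<\alpha$. We begin with two estimates whose constants do not depend on $\eps$. First, by the definition of $\beta$,
\begin{equation}\label{divb}
|(\dv b_\eps)'(r)|\le C_1\,r\,(r^2+\eps^2)^{(p-2)/2},\qquad r\le1 .
\end{equation}
Second, let $\cL_{d+2}$ denote $-(-\Delta)^{\alpha/2}$ on $\R^{d+2}$. Then
\begin{equation}\label{subh}
\cL_{d+2}(r^2+\eps^2)^{\theta/2}\ge C_2^{-1}(r^2+\eps^2)^{(p-2)/2}.
\end{equation}
By scaling it suffices to treat $\eps=1$. In dimension $d+2\ge3$ we have $\Delta\langle y\rangle^\theta\ge\theta\langle y\rangle^{\theta-2}$. So the mean of $\langle\cdot\rangle^\theta$ over a sphere of center $y$ and radius $s$ is at least $\langle y\rangle^\theta$. For $s\le\langle y\rangle/2$ it exceeds this value by at least $C^{-1}s^2\langle y\rangle^{\theta-2}$. Integrating against $s^{-1-\alpha}ds$ gives \eqref{subh}, since $\theta-\alpha=p-2$.

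\paragraph{Construction.} Let $\kappa_0$ be smooth and nondecreasing, with $\kappa_0=0$ on $[0,\frac12]$ and $\kappa_0(r)=d+p-r^{-p}$ for $r\ge1$. Let $\zeta$ be smooth, with $0\le\zeta\le1$, $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. With $a:=2C_1C_2$ and $\eps\le r_0\le\frac14$, set
$$w(r):=\exp\Big(-\int_0^r\kappa_0(s)\frac{ds}s\Big)+a\int_r^\infty\zeta(s/r_0)\,s\,(s^2+\eps^2)^{\theta/2}\,ds,\qquad\kappa:=-\frac{rw'}w .$$
The second term of $w$ vanishes for $r\ge\frac12$. This term, and $r$ times its derivative, are at most $Car_0^\gamma$ in absolute value. We fix $r_0$ so small that $w\le2$ and $\kappa\le\alpha$ on $[0,\frac12]$. Then (a) holds. So does (b): on $[\frac12,1]$ we have $\kappa\le d+p-1$, and for $r\ge1$
$$d+\alpha-\kappa=\alpha-p+r^{-p}\ge r^{-\alpha},$$
because $p\le\alpha$. Note also that $w$ is bounded in $C^2(\R^d)$ uniformly in $\eps$, since $\theta>0$.

To prove (c), write $V=V_1+V_2$ with
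$$V_1:=\frac{\cL w}w,\qquad V_2:=\dv b_\eps-\beta\kappa=\beta\,(d+\sigma-\kappa).$$

\paragraph{The drift term.} For $r\ge1$ we have $0\le\sigma\le p$, $\sigma'\le0$, $d+\sigma-\kappa\le r^{-p}$ and $r\kappa'=pr^{-p}$. Hence
$$rV_2'=\beta\,\big[\sigma(d+\sigma-\kappa)+r\sigma'-r\kappa'\big]\le0 .$$
Moreover $|rV_2'|\le C_\eps$, because $\beta$ is eventually constant. For $r\le1$ we have $\kappa\le Cr^2$, $|\kappa'|\le Cr$ and $\beta+|r\beta'|\le C$. With \eqref{divb} this gives
\begin{equation}\label{V2}
V_2'(r)\le C_1\,r\,(r^2+\eps^2)^{(p-2)/2}+Cr .
\end{equation}
The bound \eqref{V2} is trivially true for $r\ge1$ as well.

\paragraph{The jump term for $r\le4$.} The Fourier transforms of $w$ in $\R^d$ and of $-w'/(2\pi r)$ in $\R^{d+2}$ have the same radial profile. Therefore
$$(\cL w)'=-r\,\cL_{d+2}(-w'/r).$$
The function $-w'/r-a(r^2+\eps^2)^{\theta/2}$ vanishes on $[0,r_0]$. Together with its first two derivatives, it is bounded by $C\langle r\rangle^\theta$, uniformly in $\eps$. By \eqref{weighted} in $\R^{d+2}$ and \eqref{subh},
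$$(\cL w)'(r)\le-2C_1\,r\,(r^2+\eps^2)^{(p-2)/2}+Cr,\qquad r\le4 .$$
On $[0,4]$ we also have $C^{-1}\le w\le2$, $|w'|\le Cr$ and $|\cL w|\le C$. Hence
$$V_1'(r)\le-C_1\,r\,(r^2+\eps^2)^{(p-2)/2}+Cr .$$
Adding \eqref{V2}, we obtain $V'(r)\le Cr$ on $[0,4]$. On this interval $|rV'|\le C_\eps$ by smoothness.

\paragraph{The jump term for $r\ge4$.} Fix $R\ge4$ and write $w=w_1+w_2$, with $w_1(r)=\zeta(4r/R)w(r)$. By (a), $|\nabla^jw_2|\le CR^{-d-p-j}$ for $j\le3$. Hence $|\cL w_2|+R|\nabla\cL w_2|\le CR^{-d-p-\alpha}$, and
$$\big|(\cL w_2/w)'(R)\big|\le CR^{-1-\alpha}.$$
The function $w_1\ge0$ is supported in $|y|\le R/2$, and $\int w_1\le C$. For $r$ near $R$,
$$\frac{\cL w_1(r)}{w(r)}=\int w_1(y)\,\frac{\bar\nu(r,|y|)}{w(r)}\,dy .$$
The derivative of this expression at $R$ is nonpositive by Lemma \ref{kernel}. Its absolute value is at most $CR^{p-\alpha-1}\le C/R$. So $V_1'(R)\le CR^{-1-\alpha}$ and $|RV_1'(R)|\le C$. Since $V_2'(R)\le0$, this proves (c).\qed

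\subsection{Proof of Lemma \ref{regular}}

All derivatives of $b_\eps$ of order at least one are bounded, and the noise is additive. The equation for $X^\eps$ therefore generates a flow of smooth diffeomorphisms. By time reversal and the symmetry of $L$, the inverse of the flow at time $t$ has the law of $x\mapsto Y_t^x$, where
$$Y_t^x=x+\int_0^tb_\eps(Y_s^x)\,ds+L_t .$$
Hence
$$f^\eps(t,x)=\E\big[(h_0w)(Y_t^x)\det\nabla Y_t^x\big].$$
By Gronwall's lemma, the space derivatives of $Y_t^x$ of each order are bounded by deterministic constants for $t\le1$. So $f^\eps$ is smooth in $x$, its space derivatives are jointly continuous, and
$$|\nabla^jf^\eps(t,x)|\le C_{\eps,j}\,\PP(|Y_t^x|\le1).$$
The function $v=\langle x\rangle^{-d-p}$ satisfies $b_\eps\cdot\nabla v\le0$. Since $p\le\alpha$, \eqref{weighted} gives $\cL v\le Cv$. Thus $\E[v(Y_t^x)]\le e^{Ct}v(x)$, and the stated bounds follow from Markov's inequality.

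Finally, It\^o's formula gives $f^\eps(t)-f^\eps(0)=\int_0^t\cA f^\eps(s)\,ds$ in the sense of distributions. Both sides and all their space derivatives are continuous, so the identity holds pointwise and can be differentiated.\qed

\end{document}
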